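\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\EE{{\mathbb E}}
\def\DD{{\mathcal D}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dive}{div}

\title[On conformally flat manifolds with variable scalar curvature]{On conformally flat manifolds\\ with variable scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Catino proved an optimal integral pinching inequality for compact conformally flat manifolds with constant positive scalar curvature. We prove optimal inequalities of the same form without assuming that the scalar curvature is constant. They hold in dimension $n\geq4$ whenever the fundamental group is infinite, and the product and Derdzi\'nski metrics remain extremal. The proof uses Morse inequalities on the twistor space. For constant scalar curvature we also strengthen Catino's inequality itself.
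\end{abstract}

\maketitle

\centerline{\bf AMS subject classification: 53C20, 53C21, 53C28}

\section{Introduction}

A Riemannian manifold is conformally flat if its metric is locally a multiple of the Euclidean one. By Kuiper~\cite{kuiper}, a compact such manifold with finite fundamental group is conformal to a spherical space form. It has constant curvature if its scalar curvature is constant~\cite{tanno}. Tani~\cite{tani} characterized the spherical space forms in this class by a {\em pointwise} condition, namely positive Ricci curvature and constant scalar curvature. Gursky~\cite{gursky1} and Hebey and Vaugon~\cite{hebvau} obtained {\em integral} conditions.

Let $R$ be the scalar curvature and $E=Ric-\frac1nRg$. All manifolds are connected and without boundary. Catino~\cite{catino} proved that a compact conformally flat manifold with constant $R>0$ satisfies
\begin{equation}\label{eq-cat}
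\int_{M^n}|E|^{\frac{n-2}{n}}\Big(R-\sqrt{n(n-1)}\,|E|\Big)\,\leq\,0\,.
\end{equation}
Equality holds exactly when the universal cover is a round sphere, or $\RR\times\SS^{n-1}$ with a product or a {\em Derdzi\'nski metric}. The latter is a metric $dt^2+F(t)^2g_{\SS^{n-1}}$ of constant scalar curvature, with $F$ positive, periodic and non-constant. Fu~\cite{fu} extended~\eqref{eq-cat}, with an additional Weyl term, to metrics with harmonic curvature. These also have constant scalar curvature.

For variable scalar curvature, Gursky~\cite{gursky2} proved that $\int R^2\leq12\int|E|^2$ on four-manifolds with $R>0$ and $b_1>0$. Bour and Carron~\cite{boucar} obtained a higher-dimensional version, in which $\|E\|_{L^{n/2}}$ is compared with the Yamabe constant. Recently Wang and Wei~\cite{wangwei} proved sharp bounds for the average of $R$ by $\|E\|_{L^2}$ in dimensions three and four, and showed that these fail for $n\geq5$. These three results do not require conformal flatness, but for $n\geq5$ the Derdzi\'nski metrics are not extremal in~\cite{boucar}.

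Our purpose is to remove the constancy of $R$ from Catino's theorem while keeping the product and Derdzi\'nski metrics extremal. The weight $|E|^{(n-2)/n}$ must change, since~\eqref{eq-cat} fails for some conformally flat metrics on $\SS^1\times\SS^{n-1}$ (see the end of Section~\ref{s-proof}).

\begin{teo}\label{t-main}
Let $(M^n,g)$ be a compact conformally flat manifold of even dimension $n\geq4$, with $R\geq0$ and infinite fundamental group. Then
\begin{equation}\label{eq-main}
\int_{M^n}\Big(R+\tfrac{2\sqrt{n(n-1)}}{n-2}\,|E|\Big)^{\frac{n-2}{2}}\Big(R-\sqrt{n(n-1)}\,|E|\Big)\,\leq\,0\,.
\end{equation}
If $R$ is a positive constant, equality holds if and only if the universal cover is $\RR\times\SS^{n-1}$ with a product or a Derdzi\'nski metric.
\end{teo}

So if the integral is positive, $g$ is conformal to a spherical space form. The integrand is Burkholder's function $(x+y)^{p-1}(x-(p-1)y)$ with $p=n/2$ and $x=R$. This function dominates a positive multiple of $x^p-(p-1)^py^p$~\cite{burk}. Hence~\eqref{eq-main} also gives the sharp estimate
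$$
\|R\|_{L^{n/2}}\,\leq\,\sqrt{n(n-1)}\,\|E\|_{L^{n/2}}\,,
$$
whose left-hand side is at least the Yamabe constant. For $n=4,6$, Theorem~\ref{t-main} follows quickly from Gursky's results~\cite{gursky1,gursky2} and the Gauss--Bonnet formula, because $\chi(M)\leq0$. For $n\geq8$ the Euler characteristic may be positive, as quotients of $\mathbb H^4\times\SS^{n-4}$ show, and a different argument is needed.

Our second result covers every $n\geq4$ and makes no assumption on $R$, at the price of enlarging $|E|$. Let $q=\lfloor n/2\rfloor$. For $y\in\RR^q$ with mean $\bar y$, put
$$
\nu(y)\,=\,\bar y+\Big(\frac1{q(q-1)}\sum_j(y_j-\bar y)^2\Big)^{1/2}.
$$
If $e_1\geq\dots\geq e_n$ are the eigenvalues of $E$, we define
$$
|E|_*\,=\,\sqrt{n(n-1)}\;\nu\Big(\frac{e_1+e_2}2,\dots,\frac{e_{2q-1}+e_{2q}}2\Big)\,.
$$
One has $|E|\leq|E|_*\leq\sqrt6\,|E|$, and $|E|_*=|E|$ when $e_1=\dots=e_{n-1}$.

\begin{teo}\label{t-all}
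Let $(M^n,g)$, $n\geq4$, be a compact conformally flat manifold with infinite fundamental group. Then
$$
I(g)\,:=\,\int_{M^n}\Big(R+\tfrac{2\sqrt{n(n-1)}}{n-2}\,|E|_*\Big)_+^{\frac{n-2}{2}}\Big(R-\sqrt{n(n-1)}\,|E|_*\Big)\,\leq\,0\,.
$$
If $R$ is a positive constant, the equality cases are those of Theorem~\ref{t-main}. Moreover, if the free group of rank $\ell\geq1$ is a free factor of $\pi_1(M)$, then
$$
I(g)\,\leq\,-(\ell-1)\big(n(n-1)\big)^{n/2}\Vol(\SS^n)\,.
$$
This bound is attained on the connected sum of $\ell$ copies of $\SS^1\times\SS^{n-1}$.
\end{teo}

We do not know whether $|E|_*$ can be replaced by $|E|$ when $n\geq5$ is odd and $R\geq0$. The method does not apply for $n=3$.

Finally, for constant scalar curvature we sharpen~\eqref{eq-cat} with its original weight. We also give a version for which all the products $\SS^{n-k}\times\mathbb H^k$ are extremal.

\begin{teo}\label{t-csc}
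Let $(M^n,g)$, $n\geq3$, be a compact conformally flat manifold with constant scalar curvature of any sign, and let $\rho_1\geq\dots\geq\rho_n$ be the Ricci eigenvalues. Then
$$
\int_{M^n}|E|^{\frac{n-2}n}\rho_n\,\leq\,0\qquad\text{and}\qquad\int_{M^n}(\rho_1-\rho_n)^{\frac{n-2}n}\Big(\rho_1+\rho_n-\frac R{n-1}\Big)\,\leq\,0\,.
$$
The first is an equality if and only if the universal cover is a space form, or $\RR\times\SS^{n-1}$ with a product or a Derdzi\'nski metric. The second is an equality if and only if $g$ is locally symmetric or lifts to a Derdzi\'nski metric.
\end{teo}

Since $n\rho_n\geq R-\sqrt{n(n-1)}|E|$, the first inequality implies~\eqref{eq-cat}.

\section{Morse inequalities on the twistor space}

In this section $(M^n,g)$, $n\geq4$, is compact and conformally flat, and
$$
A\,=\,\frac1{n-2}\Big(Ric-\frac R{2(n-1)}g\Big)
$$
is its Schouten tensor. All bilinear forms are extended complex bilinearly. Let $W\subset T_xM\otimes\CC$ be an isotropic subspace of dimension $q$, with a basis such that $g(w_\alpha,\bar w_\beta)=\delta_{\alpha\beta}$. For a real symmetric tensor $T$, let $T_W$ be the Hermitian matrix $T(w_\alpha,\bar w_\beta)$. We write $\EE$ for the $O(n)$-invariant average over $W$, so that $\EE\tr T_W=\frac qn\tr T$.

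For a Hermitian matrix $H$, set $D(H)=\det H$ if $H$ has at most one negative eigenvalue, and $D(H)=0$ otherwise. This is a continuous function. Define
$$
\DD(A)\,=\,\begin{cases}\EE\,D(A_W)&\text{if $n$ is even,}\\[1mm] c_q\displaystyle\int_0^\infty\EE\,D(A_W-t)\,\frac{dt}{\sqrt t}&\text{if $n$ is odd,}\end{cases}
$$
where $c_q^{-1}=\int_0^1(1-t)^qt^{-1/2}dt$. In both cases $\DD(ag)=a_+^{n/2}$.

\begin{prop}\label{p-morse}
If the free group of rank $\ell\geq0$ is a free factor of $\pi_1(M)$, then
\begin{equation}\label{eq-morse}
\int_{M^n}\DD(A)\,\leq\,(1-\ell)\,2^{-n/2}\Vol(\SS^n)\,.
\end{equation}
If $\pi_1(M)$ is infinite, then $\int_{M^n}\DD(A)\leq0$.
\end{prop}

Assume for the moment that $M$ is oriented. Its twistor space $Z$ is the bundle of pairs $(x,W)$. For even $n$ we keep only the component selected by the orientation. This does not affect $\DD(A)$, because a reflection commuting with $A$ exchanges the two components. It is classical that $Z$ is a complex manifold for even $n$~\cite{ahs,obrraw} and a CR manifold for odd $n$~\cite{lebrun,dlp}. We recall the construction in order to compute the curvature of a natural line bundle (compare~\cite{gaud} for $n=4$).

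Let $\varphi:\widetilde M\to\SS^n$ be the developing map, and write $g=e^{2u}\varphi^*g_{\SS^n}$. Then $X=e^u(1,\varphi)$ is an isometric immersion into the light cone of $\RR^{n+1,1}$, equivariant under the holonomy representation $\pi_1(M)\to O(n+1,1)$. Let $Y$ be the null normal with $\langle X,Y\rangle=1$. The Gauss equation gives $\langle dY,dX\rangle=A$.

Identify tangent vectors with their images under $dX$. Then $(x,W)\mapsto U=\CC X\oplus W$ maps the twistor space $\widetilde Z$ of $\widetilde M$ equivariantly to the complex manifold of isotropic $(q+1)$-planes in $\CC^{n+2}$. The pull-backs of $(1,0)$-forms are spanned by the forms $\langle dv,v'\rangle$ with $v\in U$ and $v'\in U^\perp$, that is, by
$$
\zeta_\alpha=\langle dX,w_\alpha\rangle,\qquad\eta_{\alpha\beta}=\langle dw_\alpha,w_\beta\rangle=-\eta_{\beta\alpha},\qquad\vartheta_\alpha=\langle dw_\alpha,\xi\rangle,\qquad\tau=\langle dX,\xi\rangle.
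$$
Here $\xi\in T_xM$ is the oriented unit normal to $W\oplus\overline W$ if $n$ is odd, and $\xi=0$ if $n$ is even. The form $\tau$ is real. Together with their conjugates, these forms give a coframe of $Z$. Its volume element is a constant times the product of $dV_g$ and the invariant measure of the fiber. Thus our map is a local diffeomorphism for even $n$ and an immersion as a real hypersurface for odd $n$. This defines the complex or CR structure of $Z$, and a holomorphic or CR line bundle $L=(\det U)^*$ over $Z$. Both depend only on the conformal class.

Give $L^*$ the metric for which $X\wedge w_1\wedge\dots\wedge w_q$ has length one. We have
\begin{align*}
dX&=\sum_\alpha(\bar\zeta_\alpha w_\alpha+\zeta_\alpha\bar w_\alpha)+\tau\xi\,,\\
dw_\alpha&=\sum_\beta(\omega_{\alpha\beta}w_\beta+\eta_{\alpha\beta}\bar w_\beta)+\vartheta_\alpha\xi-A(w_\alpha,dX)X-\zeta_\alpha Y\,,
\end{align*}
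with $\omega$ skew-Hermitian. So $\tr\omega=\sum\langle dw_\alpha,\bar w_\alpha\rangle$ defines a unitary connection on $L^*$ compatible with its Cauchy--Riemann operator. The curvature of $L$ is therefore $\Theta=\sum\langle dw_\alpha\wedge d\bar w_\alpha\rangle$. Using the symmetry of $A$, on $\ker\tau$ we obtain
\begin{align*}
\Theta&=\sum\eta_{\alpha\beta}\wedge\bar\eta_{\alpha\beta}+\sum\vartheta_\alpha\wedge\bar\vartheta_\alpha+2\sum A(w_\alpha,\bar w_\beta)\,\zeta_\beta\wedge\bar\zeta_\alpha\,,\\
d\tau&=\sum(\zeta_\alpha\wedge\bar\vartheta_\alpha-\vartheta_\alpha\wedge\bar\zeta_\alpha)\,.
\end{align*}
For $s\in\RR$, the Hermitian form corresponding to $\Theta+is\,d\tau$ in odd dimension is
\begin{equation}\label{eq-pencil}
\Theta_s\,=\,|\eta|^2+|\vartheta+is\zeta|^2+\zeta^*(2A_W-s^2)\zeta\,.
\end{equation}
In even dimension the curvature is $\Theta_0=|\eta|^2+2\zeta^*A_W\zeta$.

Let $h^j_m$ be the dimension of the $j$-th Dolbeault or $\bar\partial_b$-cohomology group of $L^m$, and let $\dim_\RR Z$ be $2d$ or $2d-1$. For even $n$, Demailly's strong Morse inequality~\cite{demailly} states that
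$$
\liminf_{m\to\infty}\,m^{-d}(h_m^0-h_m^1)\,\geq\,c_d\int_ZD(\Theta_0)\,,
$$
with $c_d>0$ universal. His weak inequality bounds $\limsup m^{-d}h^0_m$ from above by the same expression with $D$ replaced by its positive part.

Hsiao and Marinescu~\cite[Section 1.3]{hsimar} proved the same two inequalities on compact orientable CR manifolds of hypersurface type whose Levi form has everywhere at least two positive and two negative eigenvalues. There the integrand is also integrated over the pencil obtained by adding real multiples of the Levi form to the curvature. Two compatible unitary connections differ by an imaginary multiple of $\tau$, so in our case this gives $\int_\RR D(\Theta_s)\,ds$. The Levi form $i\,d\tau$ has $q\geq2$ eigenvalues of each sign, so their theorem applies.

By~\eqref{eq-pencil}, $D(\Theta_s)$ is a fixed positive multiple of $D(A_W-s^2/2)$. In both parities we conclude that, for some $c=c(n)>0$,
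\begin{equation}\label{eq-strong}
\liminf_{m\to\infty}\,m^{-d}(h_m^0-h_m^1)\,\geq\,c\int_{M^n}\DD(A)\,.
\end{equation}
Let $v_m$ be the value of $h^0_m$ for the round sphere. There $A_W-t$ is a scalar matrix and $D\geq0$, so the weak and the strong inequality together give
\begin{equation}\label{eq-sphere}
\lim_{m\to\infty}m^{-d}v_m\,=\,c\,2^{-n/2}\Vol(\SS^n)\,.
\end{equation}

\begin{lemma}\label{l-coh}
If the free group of rank $\ell\geq0$ is a free factor of $\Gamma=\pi_1(M)$, then $h^0_m-h^1_m\leq(1-\ell)v_m$.
\end{lemma}

\begin{proof}
We say ``holomorphic'' also in the CR case. Over a connected open set $\Omega\subset\RR^n$ the twistor space is $\Omega\times Z_0$, with $Z_0$ a compact connected complex manifold. A holomorphic section of $L^m$ is a smooth map $f:\Omega\to H^0(Z_0,L^m)$ such that
$$
(\partial_wf)(W)=0\qquad\text{for all }W\in Z_0,\ w\in W\,.
$$
This is a homogeneous first order system with constant coefficients. Its symbol is injective at every non-zero {\em complex} covector. Indeed, the $W$ not annihilated by the covector form a non-empty open subset of $Z_0$, on which an element of the kernel must vanish.

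We now argue as in~\cite{smith}. By the Nullstellensatz, the ideal of maximal minors of the symbol contains all monomials of some degree. By Cramer's rule these minors, viewed as differential operators, annihilate $f$. Hence $f$ is a polynomial of bounded degree, and it extends uniquely to a solution on $\RR^n$.

Thus on any oriented conformally flat $n$-manifold the holomorphic sections form a locally constant sheaf, whose rank does not depend on the manifold. Since $\SS^n$ is simply connected, the rank is $v_m$. So $V=H^0(\widetilde Z,L^m)$ has dimension $v_m$, and $h^0_m=\dim V^\Gamma$.

Given a cocycle $z:\Gamma\to V$, a partition of unity yields a smooth section $\sigma$ over $\widetilde Z$ with $\gamma\sigma-\sigma=z(\gamma)$ for all $\gamma$. Then $\bar\partial\sigma$ descends to a closed form on $Z$. If it equals $\bar\partial\sigma'$ on $Z$, then $\sigma-\sigma'\in V$ and $z$ is a coboundary. Hence $h^1_m\geq\dim H^1(\Gamma,V)$. The coboundaries have dimension $v_m-h_m^0$. The cocycles have dimension at least $\ell v_m$, since their values on the $\ell$ free generators are arbitrary. The lemma follows.
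\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-morse}]
For orientable $M$, inequality~\eqref{eq-morse} follows from~\eqref{eq-strong}, \eqref{eq-sphere} and Lemma~\ref{l-coh}. Otherwise we apply it to the orientation cover. If $\ell\geq1$, the fundamental group of this cover has the free group of rank $2\ell-1$ as a free factor, by the Kurosh subgroup theorem.

Suppose that $\pi_1(M)$ is infinite. Then so is the holonomy group, for otherwise a finite cover of $M$ would cover $\SS^n$. Finitely generated linear groups are residually finite, by Malcev's theorem. So $M$ has finite covers of arbitrarily large degree. Apply~\eqref{eq-morse} with $\ell=0$ to these covers and divide by the degree.
\end{proof}

\section{Algebraic estimates}

We now bound $\DD(A)$ from below at a point. Let $\lambda_1\geq\dots\geq\lambda_n$ be the eigenvalues of $A$, and put
$$
p=\frac n2\,,\qquad\mu=\frac{\tr A}n=\frac R{2n(n-1)}\,,\qquad\Phi(a)=a_+^{p-1}\big(p\mu-(p-1)a\big)\,,
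$$
$$
a_0=\mu+\frac{|E|}{(n-2)\sqrt{n(n-1)}}\,,\qquad a_*=\mu+\frac{|E|_*}{(n-2)\sqrt{n(n-1)}}\,.
$$
The integrands of Theorems~\ref{t-main} and~\ref{t-all} are $\Phi(a_0)$ and $\Phi(a_*)$, multiplied by $(2n(n-1))^p$. Note that $a_0$ is the least $a$ with $|ag-A|\leq\tr(ag-A)$. Likewise, if a Hermitian $q\times q$ matrix $H$ has spectrum $y$, then $|a-H|\leq\tr(a-H)$ if and only if $a\geq\nu(y)$.

\begin{lemma}\label{l-det}
Let $K$ be a Hermitian $q\times q$ matrix with $|K|\leq\tr K$. Then for every $a\in\RR$
$$
D(a-K)\,\geq\,a_+^{q-1}(a-\tr K)\,.
$$
The inequality is strict if $a>0$ and $K$ has rank at least two.
\end{lemma}

\begin{proof}
If $a\leq0$, then $|K-a|\leq\tr(K-a)$. So $K-a$ cannot have one positive and $q-1$ negative eigenvalues, and $D(a-K)\geq0$. Otherwise we may take $a=1$. Let $b=\tr K$, and let $\kappa\leq b$ be the largest eigenvalue of $K$. If $\kappa\geq1$, the bound $(1-x)_+\leq e^{-x}$ gives
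$$
D(1-K)\geq(1-\kappa)e^{\kappa-b}\geq1-\kappa\geq1-b\,.
$$
If $\kappa<1\leq b$, then $D(1-K)>0\geq1-b$. If $b<1$, then
$$
-\log D(1-K)=\sum_{j\geq1}\frac{\tr K^j}j\leq\sum_{j\geq1}\frac{b^j}j=-\log(1-b)\,.
$$
When the rank is at least two, $\kappa<b$ and $\tr K^3<b^3$, which gives strictness.
\end{proof}

\begin{prop}\label{p-star}
One has $\DD(A)\geq\Phi(a_*)$. If $\mu>0$ and equality holds, then $A$ has an eigenvalue of multiplicity at least $n-1$.
\end{prop}

\begin{proof}
The sum of the $j$ largest eigenvalues of $A_W$ is half the trace of $A$ on some real $2j$-plane. Hence the spectrum of $A_W$ is weakly majorized by the vector with entries $\frac12(\lambda_{2j-1}+\lambda_{2j})$, at which $\nu$ equals $a_*$. The function $\nu$ is symmetric and convex. It is also non-decreasing in each variable, because $(y_j-\bar y)^2\leq\frac{q-1}q\sum_i(y_i-\bar y)^2$. It is therefore monotone under weak majorization, and $K=a_*-A_W$ satisfies $|K|\leq\tr K$ for every $W$.

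Since $\EE\tr K=q(a_*-\mu)$, Lemma~\ref{l-det} gives
$$
\EE\,D(A_W-t)\,\geq\,(a_*-t)_+^q-q(a_*-\mu)(a_*-t)_+^{q-1}\,.
$$
For even $n$ take $t=0$. For odd $n$ integrate, using the identity $c_q\int_0^\infty(a-t)_+^qt^{-1/2}dt=a_+^p$ and its derivative in $a$.

In the case of equality, $T=a_*g-A$ is such that $T_W$ has rank at most one for every $W$. Let $t_i$ be its eigenvalues. Choose $W$ spanned by vectors $u+iu'$, with $\{u,u'\}$ disjoint pairs from an orthonormal eigenbasis. We get $(t_i+t_j)(t_k+t_l)=0$ for distinct $i,j,k,l$. Subtracting two such relations gives $(t_1-t_{n-1})(t_2-t_n)=0$, as required.
\end{proof}

We can now check the comparison of $|E|$ and $|E|_*$ stated in the introduction. Let $\sigma_j$ denote the elementary symmetric functions. Averaging $\sigma_1(K),\sigma_2(K)\geq0$ over the subspaces $W$ just used gives $\sigma_1(T),\sigma_2(T)\geq0$, so $a_0\leq a_*$. In the other direction, for even $n$ the definition gives $|E|_*^2\leq\frac{2(n-1)}{n-2}|E|^2$. For odd $n$ write $|E|^2=x^2+y^2$, with $x^2=\frac n{n-1}e_n^2$ and $x,y\geq0$. Then $|E|_*\leq x+\sqrt{2n/(n-3)}\,y\leq\sqrt6\,|E|$.

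With $a_0$ in place of $a_*$, the hypothesis of Lemma~\ref{l-det} holds only on average. The next lemma controls the fluctuations by integrating by parts on the twistor fiber.

\begin{lemma}\label{l-mom}
Let $n=2p\geq8$ be even, and let $T$ be a real symmetric tensor with $\tr T=|T|=2$. Put $K=T_W$, $N=\tr K^2$, $r=(\tr K^4)^{1/4}$ and $\theta=p-\frac{10}3$. Then
$$
\tr K=1\,,\qquad r^2\leq N\leq2\,,\qquad\EE\,N=1\,,\qquad\EE\big[r^\theta(r^4-1)\big]\leq0\,.
$$
\end{lemma}

\begin{proof}
Let $S_{\alpha\beta}=T(w_\alpha,w_\beta)$. Then $\tr T=2\tr K$ and $|T|^2=2N+2|S|^2$, so $\tr K=1$ and $|S|^2=2-N$. At a given $W$, choose the basis so that $K$ is diagonal, with entries $x_\alpha$. For $\alpha<\beta$ and $z\in\{1,i\}$ consider the curve
$$
w_\alpha(t)=\cos t\;w_\alpha+z\sin t\;\bar w_\beta\,,\qquad w_\beta(t)=\cos t\;w_\beta-z\sin t\;\bar w_\alpha\,,
$$
the other vectors being fixed. These curves are geodesics of the symmetric space $SO(2p)/U(p)$. Their velocities form an orthogonal basis and have a common length, which we normalize to be two. At $t=0$, for $\gamma\neq\alpha,\beta$,
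\begin{gather*}
K'_{\alpha\gamma}=z\bar S_{\beta\gamma}\,,\qquad K'_{\beta\gamma}=-z\bar S_{\alpha\gamma}\,,\qquad K'_{\alpha\beta}=z\bar S_{\beta\beta}-\bar zS_{\alpha\alpha}\,,\\
K'_{\alpha\alpha}=-K'_{\beta\beta}=2\,\mathrm{Re}(z\bar S_{\alpha\beta})\,,\qquad K''_{\alpha\alpha}=-K''_{\beta\beta}=2(x_\beta-x_\alpha)\,.
\end{gather*}
Let $f=\tr G(K)$ for a polynomial $G$ with derivative $h$, and let $h[x,y]$ be the divided difference of $h$. Along each curve, $f''=\sum_\gamma h(x_\gamma)K''_{\gamma\gamma}+\sum_{\gamma,\delta}h[x_\gamma,x_\delta]|K'_{\gamma\delta}|^2$. Summing over the curves,
\begin{align*}
\Delta f&=\sum_\alpha(1-px_\alpha)h(x_\alpha)+\sum_{\alpha,\beta}|S_{\alpha\beta}|^2\sum_{\gamma\neq\beta}h[x_\alpha,x_\gamma]\,,\\
|\nabla f|^2&=\frac12\sum_{\alpha,\beta}|S_{\alpha\beta}|^2\big(h(x_\alpha)-h(x_\beta)\big)^2\,.
\end{align*}
For $h(x)=x$ this reads $\frac12\Delta N=(2p-1)(1-N)$, so $\EE N=1$. For $h(x)=x^3$ we have $f=r^4/4>0$. Since $S$ is symmetric,
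\begin{equation}\label{eq-div}
r^{-\theta}\dive(r^\theta\nabla f)=\tr K^3-pr^4+\sum_{\alpha,\beta}|S_{\alpha\beta}|^2Q_{\alpha\beta}\,,
\end{equation}
where, with $x=x_\alpha$ and $y=x_\beta$,
$$
Q_{\alpha\beta}=\frac{p-2}2(x^2+y^2)-xy+\frac{x+y}2+N+\frac{\theta\,(x^3-y^3)^2}{2r^4}\,.
$$

We claim that $(2-N)Q_{\alpha\beta}+\frac N2\leq p-\frac12$. If $\alpha=\beta$, then
$$
Q_{\alpha\alpha}=(p-3)x^2+x+N\leq(p-2)N+\frac{1+N}2\,.
$$
The claim follows from $N(2-N)\leq1$ and $1+N-\frac12N^2\leq\frac32$. If $\alpha\neq\beta$, we use
$$
(x^3-y^3)^2\leq(x^4+y^4)(x^2+y^2)\leq r^4N\,,\qquad-xy+\frac{x+y}2\leq\frac{x^2+y^2}2+\frac18\,.
$$
These give $Q_{\alpha\beta}\leq(p-\frac76)N+\frac18$. Hence
$$
(2-N)Q_{\alpha\beta}+\frac N2\leq p-\frac{13}{24}+\frac38(N-1)-(N-1)^2\leq p-\frac{13}{24}+\frac9{256}<p-\frac12\,,
$$
which proves the claim.

As $\tr K^3\leq\frac12(N+r^4)$, the right-hand side of~\eqref{eq-div} is at most $(p-\frac12)(1-r^4)$. Multiply by $r^\theta$ and integrate over the fiber.
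\end{proof}

\begin{prop}\label{p-frob}
If $n\geq8$ is even and $\mu\geq0$, then $\DD(A)\geq\Phi(a_0)$. If equality holds, then $A$ has an eigenvalue of multiplicity at least $n-1$.
\end{prop}

\begin{proof}
We may assume that $E\neq0$ and $a_0=1$. Then $A=g-bT$, with $T$ as in Lemma~\ref{l-mom} and $b=p(1-\mu)\in(0,p]$. We must show that $\EE\,D(1-bK)\geq1-b$. Put
$$
\Lambda(t)=\tfrac14t^\theta(t^4-1)\,,\qquad s=s(t)=\frac{(pt-1)_+}{p-1}\,,
$$
so that $\EE\,\Lambda(r)\leq0$. We first show that
\begin{equation}\label{eq-lam}
\Lambda'<s^{p-1}\leq t^p\quad\text{on }(0,1)\,,\qquad s^{p-1}\leq t^p<\Lambda'\quad\text{on }(1,\sqrt2\,]\,.
\end{equation}
The bound $s^{p-1}\leq t^p$ is Bernoulli's inequality. Next,
$$
\Lambda'=t^{p-1/3}\Big(1+\frac\theta4(1-t^{-4})\Big)\,,\qquad\frac\theta4\geq\frac16\,.
$$
The function $1+\frac16(1-t^{-4})-t^{1/3}$ is concave in $\log t$. It vanishes at $t=1$ and equals $\frac98-2^{1/6}>0$ at $t=\sqrt2$. This settles the case $t>1$. For $t<1$ and $y=1/t$,
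$$
t^{1-p}\Lambda'\,\leq\,\tfrac76y^{-2/3}-\tfrac16y^{10/3}\,<\,2-y\,\leq\,(s/t)^{p-1}\,.
$$
The middle inequality holds because both sides equal one at $y=1$, and $\frac79y^{-5/3}+\frac59y^{7/3}\geq\frac43$ by the weighted arithmetic-geometric mean inequality. The last one is again Bernoulli's inequality. This proves~\eqref{eq-lam}.

\smallskip
{\em Case 1: $\frac p{p-1}\leq b\leq p$.} For $t\geq1/b$ let
$$
B(t)=(bt-1)\Big(1+\frac{b(t-1)}{p-1}\Big)^{p-1},\qquad\text{so that}\qquad B'(t)=b^2s\Big(1+\frac{b(t-1)}{p-1}\Big)^{p-2}.
$$
Since $b\leq p$, the number $1+\frac{b(t-1)}{p-1}$ lies between $1$ and $s$. Hence $B$ is increasing, and
$$
B(t)\,\leq\,\widehat B(t):=b-1+b^2\int_1^ts^{p-1}\,.
$$
Moreover, for every $t\geq0$,
$$
\widehat B(t)\geq b-1-\frac{(p-1)b^2}{p^2}=\frac{(p-b)\big((p-1)b-p\big)}{p^2}\geq0\,.
$$
If $D(1-bK)<0$, the largest eigenvalue $\kappa$ of $K$ lies in $(1/b,r]$. The arithmetic-geometric mean inequality for the $p-1$ positive eigenvalues of $1-bK$ then gives $-D(1-bK)\leq B(\kappa)\leq B(r)$. So in all cases, by~\eqref{eq-lam},
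$$
-D(1-bK)\,\leq\,\widehat B(r)\,\leq\,b-1+b^2\Lambda(r)\,.
$$
It remains to take the average.

\smallskip
{\em Case 2: $b\leq\frac p{p-1}\leq\frac43$.} Let
$$
\psi(x)=1-(1-x)e^x=\frac{x^2}2+\frac{x^3}3+\psi_4(x)\,,\qquad\psi_4(x)=\sum_{j\geq4}\frac{j-1}{j!}x^j\,.
$$
Since $\psi\geq0$ on $\RR$, Lemma~\ref{l-det} applies to $\psi(bK)$. Using also $\tr K^j\leq r^j$ for $j\geq4$, we get
$$
e^bD(1-bK)=D\big(1-\psi(bK)\big)\geq1-\tr\psi(bK)\geq1-\frac{b^2}2N-\frac{b^3}6(N+r^4)-\psi_4(br)\,.
$$
The function $x^{-4}\psi_4'(x)=x^{-3}(e^x-1-x)$ is convex for $x>0$, by its series. Its derivative at $x=2$ has the sign of $7-e^2<0$, so it decreases on $(0,2]$. As $br\leq\frac43\sqrt2<2$ and $p\geq4$, \eqref{eq-lam} gives
$$
\psi_4(br)-\psi_4(b)\,\leq\,b\,\psi_4'(b)\int_1^rt^4dt\,\leq\,b\,\psi_4'(b)\Lambda(r)\,.
$$
Also $r^4\leq1+4\Lambda(r)$. Averaging, we find $e^b\,\EE\,D(1-bK)\geq1-\psi(b)=(1-b)e^b$.

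\smallskip
In both cases equality forces $r\equiv1$, by the strict inequalities in~\eqref{eq-lam}. Since $N\geq r^2$ and $\EE N=1$, we get $N\equiv r^2$. So $T_W$ has rank one for all $W$, and we conclude as in Proposition~\ref{p-star}.
\end{proof}

\section{Proof of Theorems~\ref{t-main} and~\ref{t-all}}\label{s-proof}

The inequalities of Theorem~\ref{t-all} follow from Propositions~\ref{p-morse} and~\ref{p-star}. For $n\geq8$, inequality~\eqref{eq-main} follows from Propositions~\ref{p-morse} and~\ref{p-frob}.

For $n=4,6$, Gursky~\cite{gursky1} proved that a compact conformally flat manifold with $R\geq0$ and $\chi>0$ is conformal to the sphere or to real projective space. So in our case $\chi(M)\leq0$, and the Gauss--Bonnet formula gives $\int\sigma_{n/2}(A)\leq0$. With $T=a_0g-A$ we have $\sigma_2(T)=0$, and
$$
\sigma_2(A)=6\,\Phi(a_0)\quad(n=4)\,,\qquad\sigma_3(A)=20\,\Phi(a_0)+\tfrac13\big(|T|^3-\tr T^3\big)\quad(n=6)\,.
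$$
This proves~\eqref{eq-main}. For $n=6$, equality forces $T$ to have rank at most one.

For the equality cases we use the conformally flat case of a theorem of Derdzi\'nski \cite[Theorem 2]{derdz}; see also~\cite[Theorem 3.2]{catino}.

\begin{teo}\label{t-der}
Let $(M^n,g)$, $n\geq3$, be compact and conformally flat, with constant scalar curvature. Suppose that $Ric$ is not parallel and has at most two distinct eigenvalues at every point. Then the universal cover is $\RR\times\SS^{n-1}$ with a Derdzi\'nski metric.
\end{teo}

Let $R$ be a positive constant. Suppose that $I(g)=0$, or that $n\geq6$ and equality holds in~\eqref{eq-main}. Then the pointwise estimates above are equalities, so $Ric$ has everywhere an eigenvalue of multiplicity at least $n-1$. The metric is not Einstein, because $\pi_1(M)$ is infinite. If $Ric$ is parallel, the de Rham theorem shows that the universal cover is a product $\RR\times\SS^{n-1}$. Otherwise Theorem~\ref{t-der} applies.

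Suppose now that $n=4$ and equality holds in~\eqref{eq-main}. Then $\chi(M)=0$, so an oriented cover of degree at most two has $b_1>0$. By the equality case of Gursky's inequality $\int R^2\leq12\int|E|^2$ \cite{gursky2}, the universal cover is conformal to $\RR\times\SS^3$. By Caffarelli, Gidas and Spruck~\cite{cgs}, a complete metric of constant positive scalar curvature in this conformal class is rotationally symmetric and periodic. It is thus a product or a Derdzi\'nski metric.

For the converse, consider any metric $dt^2+F^2g_{\SS^{n-1}}$. Its tangential and radial sectional curvatures are $k_1=(1-F'^2)/F^2$ and $k_2=-F''/F$. Assume that $k_2\leq k_1$. Then $e_1=\dots=e_{n-1}$, so $a_*=a_0=k_1/2$, and
\begin{equation}\label{eq-warp}
2^p\,\Phi(a_*)=(k_1)_+^{p-1}k_2=-\dive\big(F^{1-n}\Psi(F')\,\partial_t\big)\,,\qquad\Psi(y)=\int_0^y(1-x^2)_+^{p-1}dx\,.
\end{equation}
In particular, all such metrics on $\SS^1\times\SS^{n-1}$ have $I(g)=0$.

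If $R$ is constant, then so is $F^n(k_1-k_2)$. For periodic $F$ this constant is positive, as one sees at a minimum of $F$. Isometries then preserve the Ricci eigendirection $\pm\partial_t$ and the radius $F$ of the orthogonal spheres. Since $\Psi$ is odd, the vector field in~\eqref{eq-warp} descends to every quotient, and equality holds in both theorems.

It remains to attain the bound involving $\ell$. For a metric $v(x)^{-2}(dx^2+g_{\SS^{n-1}})$, the condition $k_2\leq k_1$ reads $v''\leq v$. For large $x_0$, the function $v=\cosh(x_0-|x|)$ describes two unit spheres, each with a small cap removed, glued along their boundaries. It satisfies $v''\leq v$ as a distribution. Convolve it with a fixed even bump function $\phi\geq0$ such that $\int\phi\cosh=1$. This keeps the inequality and leaves $v$ unchanged away from the corner, so we get a smooth neck.

By~\eqref{eq-warp}, replacing two caps with this neck lowers $I$ by
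$$
\big(n(n-1)\big)^p\Vol(\SS^{n-1})\big(\Psi(1)-\Psi(-1)\big)=\big(n(n-1)\big)^p\Vol(\SS^n)\,,
$$
which is the value of $I$ on the round sphere. Attaching $\ell$ such necks to one round sphere gives the required metric. This completes the proof of both theorems. \qed

\smallskip
The same neck shows that~\eqref{eq-cat} fails for variable scalar curvature. Perturb the round metric conformally and slightly, away from two points, so that $E\not\equiv0$ and the integral in~\eqref{eq-cat} is positive. Then join the two points by a neck of radius $\eps$. Its curvature is $O(\eps^{-2})$ on a set of volume $O(\eps^n)$, so the integral changes by $O(\eps^{(n-2)^2/n})$ and remains positive for small $\eps$.

\section{Proof of Theorem~\ref{t-csc}}

Now $A$ is a Codazzi tensor with constant trace. The Weitzenb\"ock formula of~\cite[Section 2]{catino} becomes $\Delta A=nA^2-|A|^2g$. We first extend the refined Kato inequality used there to linear combinations of eigenvalues.

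Fix a point $o$, normal coordinates $x_i$ that diagonalize $A$ at $o$, and the corresponding radially parallel frame. Let $P$ be a trace-free diagonal matrix with $P_1\geq\dots\geq P_n$ and $\langle P,A(o)\rangle>0$. For $v\in\RR^n$ set
$$
\Omega_{ij}=v_ix_j-v_jx_i\,,\qquad f=\langle e^\Omega Pe^{-\Omega},A\rangle\,.
$$
At $o$, the Codazzi equation and the constancy of the trace give
$$
\nabla_if=\langle P,\nabla_iA\rangle=\sum_j(P_j-P_i)\nabla_jA_{ij}\,,
$$
which does not depend on $v$. Therefore, at $o$,
$$
\Delta f=n\langle P,A^2\rangle+4\langle v,\nabla f\rangle-2\sum_iC_iv_i^2\,,\qquad C_i=\sum_j(P_i-P_j)(\lambda_i-\lambda_j)\,.
$$
Since $nf=\sum_{i<j}(P_i-P_j)(\lambda_i-\lambda_j)$ is a sum of non-negative terms, $C_i\leq nf$. Choosing $v=\nabla f(o)/(nf(o))$, we obtain $\Delta f\geq n\langle P,A^2\rangle+\frac2n|\nabla f|^2/f$, that is,
\begin{equation}\label{eq-kato}
\Delta f^{\frac{n-2}n}\,\geq\,(n-2)f^{-\frac2n}\langle P,A^2\rangle\qquad\text{at }o\,.
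\end{equation}

We make two choices of $P$. The first is $P=E(o)/|E(o)|$, for which $f$ touches $|E|/(n-2)$ from below at $o$. We have
\begin{equation}\label{eq-cubic}
\tr E^3-\frac{n-2}{n-1}e_n|E|^2=\sum_i(e_i-e_n)\Big(e_i+\frac{e_n}{n-1}\Big)^2-\frac{e_n}{n-1}\Big(|E|^2-\frac n{n-1}e_n^2\Big)\geq0\,,
\end{equation}
with equality only if $e_1=\dots=e_{n-1}$. This gives $\langle P,A^2\rangle\geq f\rho_n/(n-1)$. The second choice is $P=\mathrm{diag}(1,0,\dots,0,-1)$, for which $f$ touches $\lambda_1-\lambda_n$ from below and $\langle P,A^2\rangle=f(\lambda_1+\lambda_n)$.

Hence $\Delta u\geq h$ holds in the barrier sense for each of the pairs
$$
u=|E|^{\frac{n-2}n},\quad h=\tfrac{n-2}{n-1}\,u\rho_n\,;\qquad\qquad u=(\rho_1-\rho_n)^{\frac{n-2}n},\quad h=u\Big(\rho_1+\rho_n-\frac R{n-1}\Big)\,.
$$
At the zeros of $E$ the zero function serves as a barrier. Let $\bar h$ be the average of $h$. As $h$ is H\"older continuous, there is $w\in C^2$ with $\Delta w=h-\bar h$. At a maximum of $u-w$ we get $\bar h\leq0$, which proves both inequalities.

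Suppose that $\bar h=0$. By Calabi's strong maximum principle~\cite{calabi}, $u-w$ is constant. So $u\in C^2$ and $\Delta u=h$. For the first pair, this forces equality in~\eqref{eq-cubic} everywhere. We conclude by the de Rham theorem and Theorem~\ref{t-der}.

For the second pair, consider the open set where $\lambda_1>\lambda_j>\lambda_n$ for some $j$. There the pairs $(1,j)$, $(j,n)$ and $(1,n)$ all contribute positively to $nf$. So $C_i<nf$ for every $i$, and~\eqref{eq-kato} is strict unless $\nabla f(o)=0$. Thus $\nabla u=0$ on this set, and therefore $h=0$ there. It follows that $\lambda_1=-\lambda_n$ is locally constant. At a point $o$ of the set, the component $A_{11}\leq\lambda_1$ then has a local maximum, whereas
$$
\Delta A_{11}=n\lambda_1^2-|A|^2>0\,.
$$
So the set is empty. By Theorem~\ref{t-der}, either $g$ lifts to a Derdzi\'nski metric, or $Ric$ is parallel and $g$ is locally symmetric.

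Conversely, both integrands vanish on space forms and on the product $\RR\times\SS^{n-1}$. If $g$ is locally symmetric and not Einstein, the extreme Ricci eigenspaces are parallel. The sectional curvature $\lambda_1+\lambda_n$ between them is then zero, and so is the second integrand. For a Derdzi\'nski metric, $u$ is a multiple of $F^{2-n}$. Both integrands are then multiples of $F^{1-n}F''=\dive(F^{1-n}F'\partial_t)$, and this vector field descends to $M$ as before. \qed

\end{document}
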